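\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fQuot}{\mathfrak{Quot}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
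\DeclareMathOperator{\Tor}{Tor}

\title[Properness of good degenerations]
{A short proof of the properness of good degenerations
of Quot-schemes and coherent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wu that the good degenerations of
Hilbert schemes, Quot-schemes and coherent systems, as well as their relative versions,
are separated and proper Deligne--Mumford stacks of finite type. Limits are obtained from a
flatness criterion for monomial orders in two variables. Boundedness is deduced from the
fact that Hilbert polynomials are well-ordered.
\end{abstract}

\maketitle

\section{Introduction}

When a smooth projective variety degenerates to one with normal crossings, its subschemes
may specialize to subschemes that meet the singular locus badly. Li and Wu \cite{LW}
avoided this by letting the central fiber expand, as in Li's work on stable maps \cite{Li}.
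The resulting good degenerations underlie the degeneration formulas for Donaldson--Thomas
and stable pair invariants \cite{MNOP,PT}. The hard part of their construction is to show
that they are proper and of finite type. This paper gives a short proof of these facts.

\begin{defi}
Let $0\in C$ be a pointed smooth curve. A \emph{simple degeneration} is a projective
morphism $\pi:X\to C$ from a smooth variety, smooth over $C-0$, such that
\begin{enumerate}
\item $X_0$ has normal crossings, with smooth singular locus $D$;
\item the preimage of $D$ in the normalization $Y$ of $X_0$ consists of two disjoint copies
$D_-$ and $D_+$ of $D$.
\end{enumerate}
\end{defi}

We put no condition on the number of components of $X_0$ or of $D$.
Let $X[n]_0$ be the scheme obtained by inserting between $D_-$ and $D_+$ a chain of $n$
copies of $\Delta=\bP_D(1\oplus N_{D_+/Y})$. The torus $\Gm^n$ scales the rulings, and
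there is a contraction $p:X[n]_0\to X_0$. Fix a relatively ample line bundle $H$ on $X$
and a polynomial $P$. Over $C-0$, the good degeneration is the relative Hilbert scheme of
subschemes with Hilbert polynomial $P$. Its points over $0$ are the $\Gm^n$-orbits,
for all $n\ge0$, of the subschemes $Z\subset X[n]_0$ that are normal to the singular locus,
have finite stabilizer, and satisfy $\chi(\sO_Z\otimes p^*H^{v})=P(v)$.

\begin{theo}[Li--Wu]\label{main}
For every simple degeneration, every $H$ and every $P$, the good degeneration is a
Deligne--Mumford stack of finite type, separated and proper over $C$.
\end{theo}

We prove this in the full form of \cite[Theorems 4.14 and 4.15]{LW}, which also cover
Quot-schemes, coherent systems, and the moduli stacks relative to $D_\pm\subset Y$.
The statements are Theorems \ref{thmA} and \ref{thmB} below.

To find the limit of a quotient sheaf over a discrete valuation ring, we insert a copy of
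$\Delta$ at every possible order of contact in $\frac1N\ZZ\cap[-N,N]$, and show that the flat limit
is normal to the singular locus for suitable $N$. If it never were, there would be an infinite
nested sequence of divisors where normality fails. Such a sequence orders the monomials in
two local coordinates, and the restrictions of the sheaf to these divisors stabilize because
$D$ is noetherian. A short division argument (Lemma \ref{monomial}) then gives a contradiction.
The stable limit is what remains after deleting the copies of $\Delta$ on which the
quotient is invariant.

For boundedness, we write $P$ as a sum of contributions from the components. The Hilbert
polynomials of the quotients of a fixed sheaf form a well-ordered set, and a polynomial has only
finitely many expressions as a sum of elements of given well-ordered sets. The identity
\eqref{key} and an induction on the degree reduce boundedness to this remark.
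For both limits and boundedness, the case of coherent systems is deduced from that of quotients.

\medskip
\noindent{\bf Comments}.
The theorem was proved for ideal sheaves on threefolds by Wu \cite{Wu}, and in general in
\cite{LW}. There, limits are found by repeatedly lowering an error polynomial, through a study
of equivariant degenerations over a blown-up surface, and boundedness comes from a series
of estimates based on Grothendieck's lemma. Gulbrandsen, Halle and Hulek \cite{GHH} treated
subschemes of dimension zero by geometric invariant theory. Maulik and Ranganathan \cite{MR},
Kennedy-Hunt \cite{KH}, and Kennedy-Hunt and Ranganathan \cite{KR} extended the theory to
simple normal crossing divisors by tropical and logarithmic methods. Their results are more
general than the one proved here, and their proofs are much longer.

We take from \cite{LW} the definitions, the use of a common refinement for separatedness,
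and the idea of an induction by hyperplane sections. The elementary Lemmas \ref{glue},
\ref{family} and \ref{excess} are versions of results in \cite[\S3]{LW}, and are proved again here.
Lemma \ref{flatten} is an instance of flattening by toric modifications, which is known from work of
Tevelev \cite{Te} and Kennedy-Hunt \cite{KH}; see \cite{DHKMS} for related work of Gabber and
Thompson. Reducing a flattening problem to one valuation by compactness goes back to
Raynaud and Gruson \cite{RG}, and Sikora \cite{Sik} used compactness of the space of monomial
orders in a similar way. The well-ordering of Hilbert polynomials is due to Sit \cite{Sit},
and Lemma \ref{wo}(1) is familiar from generalized power series \cite{Ne}. The contributions
of this paper are the direct proof of Lemma \ref{flatten}, the proof of boundedness by
well-ordering, and the reduction of coherent systems to quotients.

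Apart from Sit's theorem and standard foundations, we assume only the construction of the
stacks of expansions, which is needed to state the theorem. We do not revisit the degeneration
formulas of \cite[\S6]{LW}, which are applications of it.

\section{The stacks of expansions}

The ground field $\kk$ is algebraically closed of characteristic zero. After shrinking $C$, we fix an
\'etale map $t:C\to\bA^1$ that vanishes only at $0$. We treat two cases together: a simple
degeneration $X\to C$, and a smooth projective $Y$ with disjoint smooth divisors $D_\pm$.
In the second case $D$ denotes whichever of $D_\pm$ is under discussion, and $H$ is ample on $Y$.

\subsection{The local charts}

We recall the construction from \cite[\S\S1, 4]{Li} and \cite[\S2]{LW}; see also \cite{ACFW}.
In the first case, an \emph{expansion} $W$ is a smooth fiber $X_c$ or a scheme $X[n]_0$.
In the second it is a scheme $Y[n_-,n_+]_0$, obtained by attaching to $Y$ a chain of $n_\pm$
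ruled varieties along $D_\pm$. We write $p$ for the projection to $X$ or $Y$.

We call the added $\bP^1$-bundles $\rho:\Delta\to D$ \emph{bubbles}. Each has two distinguished
sections, its \emph{ends}. The \emph{pieces} of $W$ are $Y$ and the bubbles. The copies of
$D$ along which the pieces are glued are the \emph{nodes}; the two normal bundles of a node are
dual to each other. A \emph{junction} is a node, or one of the two relative divisors at the free
ends of $Y[n_-,n_+]_0$.

The standard family $X[n]$ lies over $C[n]=C\times_{\bA^1}\bA^{n+1}$, where
$t=t_1\cdots t_{n+1}$. \'Etale locally near $D$, there is a smooth map $(x,y):X\to\bA^2$ with
$t=xy$. Over such a neighborhood, $X[n]$ is pulled back from the union of the charts
\begin{equation}\label{charts}
x_ky_k=t_k,\qquad x=t_1\cdots t_{k-1}x_k,\qquad y=y_kt_{k+1}\cdots t_{n+1}
\qquad(1\le k\le n+1),
\end{equation}
glued by $y_kx_{k+1}=1$. Thus $x_k=t_kx_{k+1}$, and $x_{k+1}$ is a fiber coordinate on
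the $k$-th bubble. The standard family $Y[n_-,n_+]$ over $\bA^{n_-+n_+}$ has the same
description near each of $D_\pm$, with $n=n_\pm$ and with $x$ a local equation of $D_\pm$.
Here $y$ and $t_{n+1}$ are omitted, and the last chart has the single fiber coordinate
$x_{n+1}$, which cuts out the relative divisor.

The stacks of expansions are algebraic and locally of finite type, with separated diagonal of
finite type. The bases of the standard families form smooth atlases. The universal families,
denoted $\fX\to\fC$ and $\fD_\pm\subset\fY\to\mathfrak A_\diamond$, are flat, proper and
representable by algebraic spaces. An expansion with $n$ bubbles has automorphism group
$\Gm^n$, with one factor scaling each bubble.

By \eqref{charts}, in a family $\cW\to S$ of expansions, each point of a junction has an
\'etale neighborhood that is smooth over a ring
\begin{equation}\label{T}
T=\sO_S[x,y]/(xy-\tau)\qquad\text{or}\qquad T=\sO_S[x],
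\end{equation}
where $\tau$ is a local function on $S$. The junctions of the fibers are given there by $x=y=0$
or by $x=0$. We call $T$ a \emph{chart ring}.

\subsection{Families over a discrete valuation ring}\label{models}

Let $R=\kappa[[u]]$, with $\kappa\supset\kk$ algebraically closed, and let $\eta$ be the generic
point of $\Spec R$. Put $R_N=\kappa[[u^{1/N}]]$. In the first case we are also given a map
$\Spec R\to C$. Let $\cW_\eta$ be an expansion over $\eta$. We attach to it some
intervals, each with a local coordinate $z$.
\begin{enumerate}
\item[(a)] Suppose $\cW_\eta$ is a smooth fiber of $X$. If $t$ is a unit, we take no interval.
Otherwise we choose $u$ so that $t=u^m$, and take the interval $(0,m)$ with $z=x$.
\item[(b)] In all other cases $\cW_\eta=W\times\eta$, after a finite extension of $R$ if necessary.
For each of $D_\pm\subset Y$ we take an interval $(0,\infty)$, with $z$ a local equation of the
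divisor. For each bubble of $W$ we take an interval $(-\infty,\infty)$, with $z$ a fiber coordinate.
\end{enumerate}

A \emph{position} is a rational point of one of these intervals. The letters $I$ and $J$ will
denote finite sets of positions that meet every interval of the form $(-\infty,\infty)$.
Such a set $I$ cuts the intervals into open subintervals, its \emph{gaps}. Choose $N$ with
$I\subset\frac1N\ZZ$, and give each gap a chart over $R_N$:
\begin{equation}\label{gaps}
\begin{array}{ll}
(r,r'):& x=z/u^r,\quad y=u^{r'}/z,\quad xy=u^{r'-r};\\[2pt]
(r,\infty):& x=z/u^r;\\[2pt]
(-\infty,r):& x=u^r/z.
\end{array}
\end{equation}
In the last two lines, $x=0$ is either a relative divisor or one side of a node of $\cW_\eta$.
These are the charts \eqref{charts}, with $t_k=u^{r'-r}$ for a bounded gap and $t_k=0$ for a node
of $\cW_\eta$. So they define a family $\cW_I$ over $R_N$ extending $\cW_\eta$. Its special fiber $W_I$ has one
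bubble for each $r\in I$, with fiber coordinate $z/u^r$. We enlarge $N$ whenever convenient; this does not change $W_I$.

\begin{lemm}\label{model}
Every extension of $\cW_\eta$ to a family of expansions over $R$ is isomorphic, as an extension,
to some $\cW_I$ with $I$ integral. If $I\subset J$, the identity of $\cW_\eta$ extends to a morphism
$q:\cW_J\to\cW_I$. It contracts the bubbles of $J-I$ along their rulings onto junctions of $W_I$, and it is an
isomorphism away from these junctions. Near each of them, it is a base change of a morphism to
the spectrum of the chart ring.
\end{lemm}

\begin{proof}
Since $R$ is strictly henselian, an extension with at least one junction is pulled back from a standard family, with all
$t_k\in uR$. The vanishing $t_k$ give the nodes of $\cW_\eta$. They divide the special bubbles into
groups, one for each interval. Within a group, the relations $x_k=t_kx_{k+1}$ show that the fiber
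coordinates are constant multiples of each other over $\eta$. The automorphisms of $\cW_\eta$
only scale its bubbles, so these coordinates are constant multiples of $z^{\pm1}$.
After acting by $\Gm^n(R)$ the constants become powers of $u$, and the exponents give $I$.
The morphism $q$ is read off from \eqref{gaps}, since the coordinates of a gap are monomials in
$u^{1/N}$ and the coordinates of any smaller gap.
\end{proof}

\section{Admissible sheaves}

Fix a locally free sheaf $\sV$ on $X$, or on $Y$ in the relative case. A \emph{quotient} on an
expansion, or on one of its pieces or junctions, means a quotient of the pull back of $\sV$.
We write $P_\sF(v)=\chi(\sF\otimes p^*H^v)$, and we order $\QQ[v]$ by the values at large $v$.
Expansions in this section may be defined over any field containing $\kk$.

\subsection{Normality along the junctions}

\begin{defi}
A coherent sheaf $\sF$ is \emph{normal} to a closed subscheme $D$ if $\Tor_1(\sF,\sO_D)=0$.
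A sheaf on an expansion is \emph{admissible} if it is normal to every junction.
\end{defi}

For a Cartier divisor, normality means that a local equation acts injectively.

\begin{lemm}\label{glue}
An admissible sheaf $\sF$ on $W$ has no associated point on a junction, and fits in an exact sequence
\begin{equation}\label{MV}
0\lra\sF\lra\bigoplus_{\text{pieces }Z}\sF|_Z\lra\bigoplus_{\text{nodes }D}\sF|_D\lra0 .
\end{equation}
To give an admissible quotient on $W$ is the same as to give quotients on the pieces that are
normal to the junctions and agree on the nodes.
\end{lemm}

\begin{proof}
We work near a node $xy=0$. The ideal $(x,y)$ of the chart ring is $T/(y)\oplus T/(x)$.
So $\sF$ is normal to the node if and only if the map
\[
(x,y):\sF/y\sF\oplus\sF/x\sF\lra\sF
\]
is injective. This says that $x$ is injective on $\sF/y\sF$, that $y$ is injective on $\sF/x\sF$, and that
$x\sF\cap y\sF=0$. The last condition gives \eqref{MV}, and the first two then give the claim on
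associated points.

Conversely, let $\sF'$ and $\sF''$ be quotients on the branches $y=0$ and $x=0$, normal to the
node and with the same restriction $\sE$ to it. Put $\sF=\sF'\times_\sE\sF''$. This is a quotient,
because $p^*\sV$ maps onto $\sF'$ and $y\,p^*\sV$ maps onto $0\times y\sF''$. We have
$x\sF=x\sF'\times0$ and $y\sF=0\times y\sF''$. Hence $\sF/y\sF=\sF'$ and $\sF/x\sF=\sF''$, and the
three conditions hold.
\end{proof}

\begin{lemm}\label{family}
Let $\cW\to S$ be a family of expansions over a noetherian scheme, and let $\sF$ be an $S$-flat
coherent sheaf on $\cW$. Let $w$ be a point on a junction of $\cW_s$. Then $\sF_s$ is normal to this
junction at $w$ if and only if $\sF$ is flat at $w$ over the chart ring $T$.
The set of $s$ for which $\sF_s$ is admissible is open.
\end{lemm}

\begin{proof}
Put $T_s=T\otimes\kk(s)$. Since the chart is flat over $T$, normality at $w$ means that
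$\Tor_1^{T_s}(\sF_{s,w},\kk(s))=0$. By the local criterion of flatness, this says that $\sF_s$ is flat over
$T_s$ at $w$. By the fiberwise criterion, it says that $\sF$ is flat over $T$ at $w$. The flat locus is open,
so normality fails on a closed subset of $\cW$, whose image in $S$ is closed.
\end{proof}

In particular, suppose the fibers of $\sF$ are admissible and a junction persists over all of $S$. Then
the restrictions of $\sF$ to this junction and to its branches are $S$-flat, by base change from $T$.

\subsection{A criterion for regular sequences}

The next lemma is the algebraic input for the existence of limits.

\begin{lemm}\label{monomial}
Let $M$ be a finitely generated module over a noetherian ring, and let $x,y$ be elements of the ring.
Suppose the formal monomials in $x,y$ are totally ordered, compatibly with multiplication, so that
$1\prec x\prec y$. Assume that in every finite relation $\sum_\mu\mu f_\mu=0$, with distinct monomials $\mu$ and
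with $f_\mu\in M$, the coefficient of the least monomial lies in $(x,y)M$.
Then $x$ is injective on $M/yM$.
\end{lemm}

\begin{proof}
Suppose $x^jf\in yM$. Write $x^jf=\sum\mu f_\mu$ with every $\mu$ divisible by $y$, and let $\mu_0$ be the
least of these $\mu$. If $\mu_0\prec x^j$, then $f_{\mu_0}=xf'+yf''$ by the assumption. We replace the
term $\mu_0f_{\mu_0}$ by $(x\mu_0)f'+(y\mu_0)f''$ and collect terms, which raises the least monomial.
Only finitely many monomials precede $x^j$, since they all have degree less than $j$. So after
finitely many steps $x^j$ is the least monomial of the relation, and $f\in(x,y)M$.

Let $M'$ be the $x$-power torsion of $M/yM$. We have shown that each element of $M'$ is divisible by $x$ in
$M/yM$, and hence in $M'$. Thus $M'=xM'$. As a power of $x$ kills $M'$, we get $M'=0$.
\end{proof}

\subsection{The excess of a bubble}

Let $\sF$ be a quotient on a bubble $\rho:\Delta\to D$, normal to both ends. Choose an end $D'$ and put
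$\sE=\sF|_{D'}$. The \emph{excess} of $\sF$ is the polynomial
\[
e(\sF)=P_\sF-P_\sE=P_{\sF(-D')}.
\]

\begin{lemm}\label{excess}
We have $e(\sF)\ge0$, and the following are equivalent:
\begin{enumerate}
\item $e(\sF)=0$;
\item $\sF=\rho^*\sE$ as quotients;
\item the quotient $\sF$ is $\Gm$-invariant.
\end{enumerate}
\end{lemm}

\begin{proof}
As $\sF(-D')$ is a quotient of $p^*\sV(-D')$ and the fibers of $\rho$ are lines, $R^1\rho_*\sF(-D')=0$.
So $e(\sF)$ is the Hilbert polynomial of the sheaf $\rho_*\sF(-D')=\ker(\rho_*\sF\to\sE)$ on $D$. Hence $e(\sF)\ge0$.

If $e(\sF)=0$, this kernel vanishes, so $\sF$ is a quotient of $\rho^*\sE$. Since $\sF$ is normal to $D'$,
the kernel of $\rho^*\sE\to\sF$ restricts to zero on $D'$. But the closure of each associated point of
$\rho^*\sE$ meets $D'$, so this kernel is zero. Thus (1) implies (2). Clearly (2) implies (1) and (3).

Assume (3), and let $x$ be a fiber coordinate vanishing on $D'$. Away from the other end, the kernel
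of $p^*\sV\to\sF$ is a graded module $\bigoplus_jK_jx^j$ with $K_j\subset\sV|_D$. Since $x$ is injective on $\sF$, all
$K_j$ are equal. So $\sF=\rho^*\sE$ away from the other end. Neither sheaf has sections supported on that
end, and (2) follows.
\end{proof}

Following \cite{MR}, we call a bubble a \emph{tube} of an admissible quotient if the restriction to it
satisfies these conditions.

\section{The moduli of stable quotients and coherent systems}

A \emph{coherent system} \cite{Le,PT} on an expansion $W$ is a homomorphism $\varphi:\sO_W\to\sF$, with $\sF$ pure of
dimension one and with cokernel of finite support. It is \emph{admissible} if $\sF$ and the cokernel are
admissible.\footnote{This includes normality of $\sF$ to the relative divisors, which is left implicit in
\cite[Definition 4.11]{LW} and used in \cite[Proposition 4.12]{LW}.}
For the cokernel, this means that its support avoids the junctions. A bubble is a \emph{tube} of an admissible
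$\varphi$ if $\varphi$ is surjective along it and it is a tube of the image of $\varphi$.

\begin{defi}
A quotient or a coherent system on an expansion with $n$ bubbles is \emph{stable} if it is admissible
and its isomorphism class has finite stabilizer in $\Gm^n$.
\end{defi}

\begin{lemm}\label{stable}
An admissible quotient or coherent system is stable if and only if it has no tube.
\end{lemm}

\begin{proof}
By Lemma \ref{glue}, the factor of $\Gm^n$ that scales a tube lies in the stabilizer. Conversely, an infinite
stabilizer maps onto some factor. On the corresponding bubble, the quotient (or the image of $\varphi$) is
invariant, and Lemma \ref{excess} applies. The support of the cokernel of $\varphi$ misses this bubble,
since it is finite, invariant and disjoint from the ends.
\end{proof}

Let $\fQuot^{\sV,P}_{\fX/\fC}$ and $\fP^P_{\fX/\fC}$ be the stacks of families of expansions of $X\to C$,
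equipped with a flat family of stable quotients or of stable coherent systems with $P_\sF=P$.
Define $\fQuot^{\sV,P}_{\fD_\pm\subset\fY}$ and $\fP^P_{\fD_\pm\subset\fY}$ in the same way from the
expansions of $(Y,D_\pm)$.

\begin{prop}\label{DM}
These are Deligne--Mumford stacks, locally of finite type, with separated diagonal of finite type.
\end{prop}

\begin{proof}
For a flat proper family of algebraic spaces, the Quot functor is a separated algebraic space locally of finite type.
Flat families of coherent sheaves with a section form an algebraic stack, locally of finite type and with
affine diagonal. (See the chapters \emph{Quot and Hilbert Spaces} and \emph{Moduli Stacks} of \cite{St}.)
We apply this to the universal expansion.

Purity, finiteness of the cokernel, and the condition $P_\sF=P$ are open. Admissibility is open by
Lemma \ref{family} and because the support of the cokernel is proper. A coherent system on a fixed $W$ has no
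automorphisms, since a sheaf of finite length has no nonzero map to $\sF$. So the automorphism groups of our
objects are their stabilizers in $\Gm^n$. Their finiteness is open, because the fiber dimension of a group
scheme is upper semicontinuous. In characteristic zero they are reduced, so the diagonal is unramified.
\end{proof}

We can now state the full theorem. Theorem \ref{main} is the case $\sV=\sO_X$ of the first statement.

\begin{theo}\label{thmA}
The stacks $\fQuot^{\sV,P}_{\fX/\fC}$ and $\fP^P_{\fX/\fC}$ are of finite type, separated and proper over $C$.
\end{theo}

\begin{theo}\label{thmB}
The stacks $\fQuot^{\sV,P}_{\fD_\pm\subset\fY}$ and $\fP^P_{\fD_\pm\subset\fY}$ are of finite type,
separated and proper over $\kk$.
\end{theo}

\section{Proof of the main theorems}

The valuative criteria \cite[Theorems 4.18 and 4.19]{DM} may be tested on complete discrete valuation
rings with algebraically closed residue field. So, by Proposition \ref{DM}, both theorems follow from the next
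three propositions. In them, $\mathfrak M$ is any of the four stacks and $R$ is as in Subsection \ref{models}.

\begin{prop}\label{exist}
Every object of $\mathfrak M(\eta)$ extends to an object of $\mathfrak M$ over a finite extension of $R$.
\end{prop}

\begin{prop}\label{unique}
Every isomorphism between the generic fibers of two objects of $\mathfrak M(R)$ extends over $R$.
\end{prop}

\begin{prop}\label{bounded}
The stack $\mathfrak M$ is quasi-compact.
\end{prop}

\subsection{The completeness}

Fix a stable quotient $\sF_\eta$ on $\cW_\eta$ with Hilbert polynomial $P$. On each $\cW_I$ it has a unique flat
extension $\sF_I$, namely the image of $p^*\sV$ in the direct image of $\sF_\eta$. This is compatible with enlarging $N$.
For $I\subset J$, the sheaf $\sF_J$ is $q^*\sF_I$ modulo its $u$-torsion. We say that $I$ is \emph{admissible}
if $\sF_I|_{W_I}$ is.

\begin{lemm}\label{refine}
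Let $I\subset J$. Then $I$ is admissible if and only if $J$ is admissible and all the bubbles of $J-I$ are tubes.
In that case $\sF_J=q^*\sF_I$.
\end{lemm}

\begin{proof}
Suppose $I$ is admissible. By Lemma \ref{family}, $\sF_I$ is flat over the chart rings along the junctions of $W_I$.
By base change, $q^*\sF_I$ is flat over the chart rings of $\cW_J$ at all points above these junctions.
So it has no $u$-torsion, it equals $\sF_J$, and its special fiber is admissible. Its restriction to a
contracted bubble is a pull back from $D$.

Conversely, suppose $J$ is admissible and $J-I$ consists of tubes. A tube has the same restriction to both of its ends.
So by Lemma \ref{glue}, the restrictions of $\sF_J$ to the other pieces glue to an admissible
quotient $\sG$ on $W_I$. By \eqref{MV}, deleting tubes does not change the Hilbert polynomial, so $P_\sG=P$.

The surjection $q^*\sF_I\to\sF_J$ shows that $\sG|_Z$ is a quotient of $\sF_I|_Z$ for each piece $Z$ of $W_I$.
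Since $\sG$ embeds in $\bigoplus_Z\sG|_Z$, it is a quotient of $\sF_I|_{W_I}$. The kernel is supported on the
junctions, where $p^*H$ is ample, and its Hilbert polynomial is $P-P=0$. Hence $\sF_I|_{W_I}=\sG$.
\end{proof}

\begin{lemm}\label{flatten}
There is an admissible set $J$.
\end{lemm}

\begin{proof}
Let $N$ run through the large factorials, and let $J_N$ be the set of all positions in $\frac1N\ZZ\cap[-N,N]$.
Cut the family $\cW_{J_N}$ over $R_N$ along the nodes that persist in the generic fiber. Let $M$ be the flat extension of
the pull back of $\sF_\eta$ to the cut family.

Each gap of $J_N$ gives a junction in the special fiber of the cut family. Its chart ring $T$ is regular of dimension two
at the origin, with parameters $x,y$. For a bounded gap these are the coordinates \eqref{gaps}, and $xy=u^{1/N}$. For an
unbounded gap, $x$ is as in \eqref{gaps} and $y=u^{1/N}$. Both $x$ and $y$ are injective on $M$, because $M$ has no
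$u$-torsion and $\sF_\eta$ is admissible. Call the gap \emph{good} if $M$ is flat over $T$ along its junction.
By the local criterion of flatness, this means that $x,y$ is an $M$-regular sequence there, in either order.
As in the first part of the previous proof, a gap of $J_{N'}$, $N'\geq N$, that lies in a good gap of $J_N$ is good.

We claim that for some $N$ all gaps are good. If not, K\"onig's lemma gives a nested sequence of gaps
$g_1\supset g_2\supset\cdots$, one for each large factorial, none of which is good. Let $x_i,y_i,M_i$ belong to $g_i$,
and let $\sE_i$ be the restriction of $M_i$ to the junction of $g_i$. Each of these junctions is a copy of $D_\kappa$, and
maps isomorphically to the previous one. Since $M_{i+1}$ is a quotient of the pull back of $M_i$, we get
surjections $\sE_i\to\sE_{i+1}$. As $D_\kappa$ is noetherian, we may discard finitely many $g_i$ and assume that they are all
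isomorphisms. We now work on an affine chart for $g_1$ and on its base changes to the later gaps.

A Laurent monomial $\mu\ne1$ in $x_1,y_1$ has the form $z^au^b$, with $a,b$ rational and not both zero.
Every position lies in $J_N$ for large $N$, so the function $r\mapsto ar+b$ has no zero on $g_i$ for large $i$.
Declare $\mu\succ1$ if it is positive there. In that case \eqref{gaps} shows that, for large $i$, $\mu$ is a monomial
in $x_i,y_i$ with non-negative exponents, not both zero. This defines a total order, compatible with multiplication,
in which $x_1,y_1\succ1$. By symmetry we may assume $x_1\prec y_1$.

Let $\sum\mu f_\mu=0$ be a relation in $M_1$, with least monomial $\mu_0$. For large $i$, all the ratios $\mu/\mu_0$ with
$\mu\ne\mu_0$ lie in $(x_i,y_i)$. Since $\mu_0$ is injective on $M_i$, we can divide the relation by $\mu_0$ in $M_i$.
This shows that $f_{\mu_0}$ maps to zero in $\sE_i=\sE_1$, that is, $f_{\mu_0}\in(x_1,y_1)M_1$.
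By Lemma \ref{monomial}, $x_1$ is injective on $M_1/y_1M_1$. This holds on every chart, so $g_1$ is good.
The contradiction proves the claim.

Take $J=J_N$ with all gaps good. By Lemma \ref{family}, the special fiber of $M$ is normal to all the junctions of
the cut family. It remains to restore the nodes that were cut. Let $M'$ and $M''$ be the parts of $M$ on the two sides of such a
node. Their restrictions to the node are $R_N$-flat quotients with the same generic fiber, so they are the same
quotient $\sE$. As in Lemma \ref{glue}, $M'\times_\sE M''$ is a quotient. It is $R_N$-flat with generic fiber $\sF_\eta$,
so it equals $\sF_J$. Since $\sE$ is flat, this fiber product commutes with passing to the special fiber.
By Lemma \ref{glue}, $\sF_J|_{W_J}$ is normal to the node.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist} for quotients]
Let $J$ be admissible, and let $I\subset J$ be the set of positions that are not tubes. We check that $I$ meets the
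interval of each bubble $\Delta_\eta$ of $\cW_\eta$. By the remark after Lemma \ref{family}, the restrictions of $\sF_J$ to the
closure of $\Delta_\eta$ and to the closure of one of its ends are flat. If all positions of $J$ in this interval were tubes,
the two restrictions would have the same Hilbert polynomial on the special fiber, hence also on the generic fiber.
Then $\Delta_\eta$ would be a tube by Lemma \ref{excess}, contrary to the stability of $\sF_\eta$.

So $\cW_I$ is defined. By Lemma \ref{refine}, $\sF_I|_{W_I}$ is admissible and has no tube. By Lemma \ref{stable} it is stable.
\end{proof}

\subsection{The separatedness}

\begin{proof}[Proof of Proposition \ref{unique} for quotients]
We identify the two generic fibers by the given isomorphism. By Lemma \ref{model}, the two objects are then
$(\cW_I,\sF_I)$ and $(\cW_{I'},\sF_{I'})$ for some $I$ and $I'$. Put $J=I\cup I'$. By Lemmas \ref{refine} and
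\ref{stable}, $J$ is admissible, and its positions that are not tubes are exactly those of $I$.
The same holds for $I'$. Hence $I=I'$.
\end{proof}

\subsection{The case of coherent systems}

Let $\varphi_\eta:\sO\to\sF_\eta$ be a stable coherent system on $\cW_\eta$. Let $\sO_{B_\eta}$ be its image, and let $Z_\eta$
be the reduced support of its cokernel. By Lemma \ref{stable}, $\sO_{B_\eta}\oplus\sO_{Z_\eta}$ is a stable quotient of
$\sO^{\oplus2}$. Fix $I$. Let $B$ and $Z$ be the closures of $B_\eta$ and $Z_\eta$ in $\cW_I$, with special fibers $B_0$ and $Z_0$.

\begin{lemm}\label{pairs}
The system $\varphi_\eta$ has a unique extension to a flat family of coherent systems on $\cW_I$. Its special fiber is stable
if and only if the quotient $\sO_{B_0}\oplus\sO_{Z_0}$ is stable.
\end{lemm}

\begin{proof}
Let $\Sigma\subset W_I$ be the finite set formed by the points of $Z_0$ and the closed associated points of $B_0$.
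Let $j$ be the inclusion of $\cW_I-\Sigma$. The sheaves $\sF_\eta$ on $\cW_\eta$ and $\sO_B$ on
$\cW_I-(Z\cup\Sigma)$ glue to a sheaf $\sF^\circ$ on $\cW_I-\Sigma$, with a section.

Suppose $\sO\to\sF$ is an extension, with cokernel $\sQ$. Its image has no $u$-torsion, so it is $\sO_B$.
The kernel of $\sO_{B_0}\to\sF|_{W_I}$ is the kernel of a uniformizer acting on $\sQ$. It has finite length, so by purity it is
the largest subsheaf of finite length in $\sO_{B_0}$. Away from $Z$, the sheaf $\sQ$ has finite length, and so it
has the same support as this kernel. Therefore the support of $\sQ$ meets $W_I$ exactly in $\Sigma$. It follows that
$j^*\sF=\sF^\circ$. By flatness and purity, $\sF$ has depth at least two along $\Sigma$, so $\sF=j_*\sF^\circ$.
This proves uniqueness.

For existence, put $\sF=j_*\sF^\circ$. The associated points of $\sF^\circ$ are the generic points of curves in $\cW_\eta$.
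The points of $\Sigma$ have codimension two in the closures of these curves, and so $\sF$ is coherent \cite[\S5.11]{EGA}.
It has no $u$-torsion. Its special fiber embeds in $j_*(\sF^\circ|_{W_I})$, hence has no closed associated point and is pure of
dimension one. Its section generates it on $W_I-\Sigma$. So we have an extension.

The special fiber of $\sF$ agrees with $\sO_{B_0}$ away from $\Sigma$, and its cokernel has support $\Sigma$.
Thus it is admissible if and only if $\sO_{B_0}$ is admissible and $\Sigma$ avoids the junctions. In that case, its tubes
are the tubes of $\sO_{B_0}$ that avoid $\Sigma$. An admissible $\sO_{B_0}$ has no closed associated point on a junction
or on a tube. So we may replace $\Sigma$ by $Z_0$ in both statements, and Lemma \ref{stable} completes the proof.
\end{proof}

Thus $\varphi_\eta$ has a stable extension on $\cW_I$ exactly when $\sO_{B_\eta}\oplus\sO_{Z_\eta}$ has one, and this extension is unique.
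Propositions \ref{exist} and \ref{unique} for coherent systems now follow from the case of quotients of $\sO^{\oplus2}$.

\subsection{The boundedness}

Here all schemes and sheaves are defined over $\kk$. We use two facts from \cite{Gr}. The quotients of a fixed sheaf on a
polarized projective scheme, with Hilbert polynomials in a finite set, form a bounded family. On a proper scheme, kernels and
extensions formed from bounded families are bounded. We also use Sit's theorem \cite{Sit}, in the form of
\cite[Corollary 3.6]{AP}: \emph{the Hilbert polynomials of the closed subschemes of a projective space form a
well-ordered subset of $\QQ[v]$.}

\begin{lemm}\label{wo}
\begin{enumerate}
\item Let $A_1,\dots,A_s\subset\QQ[v]$ be well-ordered, and let $\Lambda\subset\QQ[v]$ contain no infinite strictly increasing sequence.
Then only finitely many $(a_1,\dots,a_s)\in\prod A_i$ have their sum in $\Lambda$.
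In particular, $A_1+\dots+A_s$ is well-ordered.
\item The Hilbert polynomials of the quotients of a fixed coherent sheaf on a polarized projective scheme form a well-ordered set.
\end{enumerate}
\end{lemm}

\begin{proof}
From infinitely many tuples we can extract a sequence of distinct tuples that is non-decreasing in each coordinate.
Their sums strictly increase. This proves the first claim of (1); for the second, let $\Lambda$ be a decreasing sequence of sums.
For (2), we may replace the polarization by a power and the sheaf by $\sO(-a)^{\oplus s}$ on a projective space. A quotient
is then an iterated extension of $s$ sheaves of the form $\sO_Z(-a)$, so Sit's theorem and (1) apply.
\end{proof}

We first consider a smooth projective $Y$ with a single smooth divisor $D$, which may be disconnected. A \emph{chain} is an
admissible quotient $\sF$ on an expansion $Y\cup\Delta_1\cup\dots\cup\Delta_n$ of $(Y,D)$. Let $D_1,\dots,D_{n+1}$ be the
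junctions, so that $\Delta_i$ has inner end $D_i$ and outer end $D_{i+1}$. Put
\[
\sF_0=\sF|_Y,\qquad \sF_i=\sF|_{\Delta_i},\qquad \sE_i=\sF|_{D_i},\qquad e_i=P_{\sF_i}-P_{\sE_i}.
\]
By \eqref{MV} and Lemma \ref{excess},
\begin{equation}\label{sum}
P_\sF=P_{\sF_0}+e_1+\dots+e_n,\qquad\text{with all terms}\ \ge0.
\end{equation}
The \emph{type} of $\sF$ consists of $P_{\sF_0}$ and the list of the nonzero $e_i$. After replacing $H$ by a power, we may assume that
$H$ and $H(-D)$ are base point free, and that $L=p^*H\otimes\sO(D_i)$ is ample on $\Delta_i$.

\begin{lemm}\label{types}
Let $\Lambda\subset\QQ[v]$ contain no infinite strictly increasing sequence. Then the chains $\sF$ with $P_\sF\in\Lambda$ have
only finitely many types, and their restrictions to the pieces form bounded families.
\end{lemm}

\begin{proof}
We prove this for the chains with $\deg P_\sF\le d$, by induction on $d$ and for all $\sV$ at once. If $P_\sF=0$, then
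$\sF_0=0$ and every bubble is a tube, so $\sF=0$. Now let $d\ge0$. The induction hypothesis, applied to a decreasing sequence,
shows that
\begin{itemize}
\item[$(*)$] the polynomials $P_\sG$ of degree less than $d$, for $\sG$ a chain of quotients of $\sV(-D)$, form a well-ordered set.
\end{itemize}

We will cut chains by divisors. Let $\sG$ be a chain and let $H'$ be a base point free line bundle on $Y$. A general section of $H'$
vanishes at no associated point of the restrictions of $\sG$ to the pieces and the junctions. By the snake lemma, the cokernel of
$\sG\otimes p^*H'^{-1}\to\sG$ is again a chain. Each of its terms in \eqref{sum} is the difference of the corresponding terms for
$\sG$ and for $\sG\otimes p^*H'^{-1}$.

\smallskip
\emph{Step 1.} Write $\nabla f(v)=f(v)-f(v-1)$. Cutting $\sF$ by a section of $H$ gives a chain with terms
$\nabla P_{\sF_0},\nabla e_1,\dots,\nabla e_n$. Since $\nabla f<\nabla g$ implies $f<g$, the set $\nabla\Lambda$ has no infinite strictly
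increasing sequence. By induction, the cut chains have finitely many types. So the number of non-constant $e_i$ is bounded, and the
partial sums $\nabla(P_{\sF_0}+e_1+\dots+e_{i-1})$ lie in a finite set.

\smallskip
\emph{Step 2.} We show that the $P_{\sE_i}$ lie in a finite set. Let $\sF'$ be the restriction of $\sF$ to
$Y\cup\Delta_1\cup\dots\cup\Delta_{i-1}$, and let $\sF''=\sF'\otimes p^*\sO(-D)$. On $Y$, this twist lowers $P_{\sF_0}$ by $P_{\sE_1}$.
On $\Delta_k$ we have $p^*\sO(-D)\cong\sO(D_k-D_{k+1})$, so the twist turns $\sF_k(-D_k)$ into $\sF_k(-D_{k+1})$. Hence it lowers $e_k$ by
$P_{\sE_{k+1}}-P_{\sE_k}$. Summing, we get $P_{\sF'}-P_{\sF''}=P_{\sE_i}$.

Now cut $\sF''$ by a section of $H(-D)$. The result is a chain $\sG$ of quotients of $\sV(-D)$, with
$P_\sG(v)=P_{\sF''}(v)-P_{\sF'}(v-1)$. Therefore
\begin{equation}\label{key}
\nabla P_{\sF'}=P_{\sE_i}+P_\sG .
\end{equation}
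By Step 1, the left side lies in a finite set. It has degree less than $d$, and so has $P_\sG$, since both terms on the right are
non-negative. These two terms lie in well-ordered sets, by Lemma \ref{wo}(2) and by $(*)$.
So Lemma \ref{wo}(1) leaves finitely many possibilities for $P_{\sE_i}$.

\smallskip
\emph{Step 3.} By Step 2, the $\sE_i$ form a bounded family. For $v\ge0$, the sheaves $\sF_i(vD_i)/\sF_i(-D_i)$ and
$(\rho^*\sE_i)(vD_i)/(\rho^*\sE_i)(-D_i)$ have filtrations with the same quotients $\sE_i\otimes\sO(jD_i)$, $0\le j\le v$. Since
$\rho^*\sE_i$ has excess zero, this gives
\begin{equation}\label{ample}
\chi(\sF_i\otimes L^v)=e_i(v)+\chi(\rho^*\sE_i\otimes L^v).
\end{equation}
The last term lies in a finite set. The left side lies in a well-ordered set by Lemma \ref{wo}(2), because $L$ is ample.
So the $e_i$ lie in a well-ordered set.

By Step 1, $P_\sF$ is the sum of $P_{\sF_0}$, of a bounded number of non-constant $e_i$, and of the integer $c\ge0$ obtained by
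adding the constant $e_i$. All these summands lie in well-ordered sets. By Lemma \ref{wo}(1), they take finitely many values.
The nonzero constant $e_i$ are positive integers with sum $c$, so there are finitely many types. Finally, the $\sF_0$ are
bounded because $H$ is ample on $Y$, and the $\sF_i$ are bounded by \eqref{ample}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
An admissible quotient $\sF$ on $X[n]_0$ or on $Y[n_-,n_+]_0$ gives a chain with the same Hilbert polynomial, as follows.
On $X[n]_0$, we cut the node at $D_+\subset Y$ and twist by $\sO_Y(-D_+)$. Cutting adds the Hilbert polynomial of the
restriction to this node, and twisting subtracts it. We obtain a chain of quotients of $\sV(-D_+)$ for the pair $(Y,D_-)$.
On $Y[n_-,n_+]_0$, we take $D=D_-\cup D_+$. We insert $n_-$ tubes at the start of the arm over $D_+$, and $n_+$ tubes at the end of
the arm over $D_-$, so that each of the $n_-+n_+$ levels contains exactly one of the original bubbles.
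In both cases the $e_i$ are the excesses of the original bubbles.

For stable quotients, we apply Lemma \ref{types} with $\Lambda=\{P\}$. Since there are no tubes, the number of bubbles is
bounded, and only finitely many $W$ occur. On each $W$, the sheaves $\sF$ are bounded by \eqref{MV}.

For a stable coherent system, let $\ell$ be the length of the cokernel. The image is an admissible quotient $\sO_B$ with
Hilbert polynomial $P-\ell$. We apply Lemma \ref{types} with $\Lambda=\{P,P-1,P-2,\dots\}$. It bounds $\ell$ and the number of
bubbles that are not tubes of $\sO_B$. Every other bubble meets the support of the cokernel, so again only finitely many $W$ occur.
On each $W$, the sheaves $\sO_B$ are bounded by \eqref{MV}. Hence so are their extensions $\sF$ by sheaves of length $\ell$.

On the smooth fibers $X_c$, quotients are bounded by the relative Quot-scheme. For coherent systems there, Sit's theorem bounds
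$\ell$ uniformly in $c$, and the sheaves $\sO_B$ and $\sF$ are bounded as before.

In all cases the sheaves $\sF$ are bounded. So the maps $p^*\sV\to\sF$ or $\sO\to\sF$ all occur in a flat family over a scheme of finite type.
The open subscheme of this scheme that parameterizes objects of $\mathfrak M$ maps onto the $\kk$-points of $\mathfrak M$.
Since $\mathfrak M$ is locally of finite type, it is quasi-compact.
\end{proof}

This completes the proof of Theorems \ref{thmA} and \ref{thmB}.

\begin{thebibliography}{DHKMS}

\bibitem[ACFW]{ACFW} D. Abramovich, C. Cadman, B. Fantechi and J. Wise,
\emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013), 2346--2386.

\bibitem[AP]{AP} M. Aschenbrenner and W.-Y. Pong,
\emph{Orderings of monomial ideals}, Fund. Math. 181 (2004), 27--74; arXiv:math/0305384.

\bibitem[DHKMS]{DHKMS} H. Dell, X. Hu, P. Kennedy-Hunt, K. Manali Rahul and M. Schimpf,
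\emph{Coherent sheaves in logarithmic geometry}, arXiv:2604.05053.

\bibitem[DM]{DM} P. Deligne and D. Mumford,
\emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[EGA]{EGA} A. Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[Gr]{Gr} A. Grothendieck,
\emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert},
S\'eminaire Bourbaki, Exp. 221 (1960/61).

\bibitem[GHH]{GHH} M. G. Gulbrandsen, L. H. Halle and K. Hulek,
\emph{A GIT construction of degenerations of Hilbert schemes of points}, Doc. Math. 24 (2019), 421--472.

\bibitem[KH]{KH} P. Kennedy-Hunt,
\emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.

\bibitem[KR]{KR} P. Kennedy-Hunt and D. Ranganathan,
\emph{Logarithmic Quot spaces, boundedness, and $K$-tropicalizations}, arXiv:2508.08175.

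\bibitem[Le]{Le} J. Le Potier,
\emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque 214 (1993).

\bibitem[Li]{Li} J. Li,
\emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[LW]{LW} J. Li and B. Wu,
\emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015), 841--921.
Numbering refers to arXiv:1110.0390.

\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande,
\emph{Gromov--Witten theory and Donaldson--Thomas theory, II}, Compos. Math. 142 (2006), 1286--1304.

\bibitem[MR]{MR} D. Maulik and D. Ranganathan,
\emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024); arXiv:2006.06603.

\bibitem[Ne]{Ne} B. H. Neumann,
\emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas,
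\emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009), 407--447.

\bibitem[RG]{RG} M. Raynaud and L. Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Sik]{Sik} A. S. Sikora,
\emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. 36 (2004), 519--526.

\bibitem[Sit]{Sit} W. Y. Sit,
\emph{Well-ordering of certain numerical polynomials}, Trans. Amer. Math. Soc. 212 (1975), 37--45.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Te]{Te} J. Tevelev,
\emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007), 1087--1104.

\bibitem[Wu]{Wu} B. Wu,
\emph{The moduli stack of stable relative ideal sheaves}, arXiv:math/0701074.

\end{thebibliography}

\end{document}
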